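\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\wt}{\widetilde}
\newcommand{\cent}[2]{\mathbf{C}_{#1}(#2)}
\newcommand{\norm}[2]{\mathbf{N}_{#1}(#2)}
\newcommand{\oh}[2]{\mathbf{O}_{#1}(#2)}

\begin{document}

\title[Character tables and generation of Sylow subgroups]{Character tables and generation of Sylow subgroups in $p$-solvable groups}
\author{Claude}
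\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C15, 20D20}
\keywords{Character table, Sylow subgroup, number of generators, power map}

\begin{abstract}
We prove that the character table and $p$th power map of a $p$-solvable group of $p$-length at most $2$ determine the abelianization of a Sylow $p$-subgroup $P$, and therefore its number of generators. Neither the prime nor the number of generators is restricted. For a $p$-solvable group $G$, the character table alone suffices if $P'\leq\oh{p',p}G$, or if some $p$-element lies in a unique Sylow $p$-subgroup. The key step recovers, from the table of an arbitrary finite group, the distribution of $p$-elements in certain inertia subgroups.
\end{abstract}
\maketitle

\section{Introduction}

Brauer's Problem 12 \cite{Bra63} asks how much the character table of a finite group $G$ reveals about a Sylow $p$-subgroup $P$. A central open case is whether it determines the minimal number $d(P)$ of generators of $P$, or even the group $P/P'$. The table detects whether $P$ is $2$-generated when $p=2$ \cite{NRSV21} and when $G$ is $p$-constrained \cite{MS23}. For $p=3$, Ketchum, Mart\'inez, Rizo and Schaeffer Fry \cite{KMRS26} proved one direction of the criterion conjectured in \cite{NRSV21}. The table also detects whether $|P:P'|=p^2$ \cite{NS23}, and the exponent of $P/P'$ is governed by the Galois action on characters \cite{RS25}.

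These results on generation concern $d(P)\leq 2$. The criteria of \cite{NRSV21,KMRS26} count Galois-fixed characters in the principal block, and such counts cannot determine $d(P)$ in general (Example \ref{exa:galois}). Here we use character values to compute $P/P'$, for every prime and any number of generators, in three classes of groups.

An \emph{isomorphism of character tables} from $G$ to $\wt G$ is a pair of bijections $\chi\mapsto\wt\chi$ on irreducible characters and $C\mapsto\wt C$ on conjugacy classes that preserves character values. It \emph{respects $p$th powers} if the bijection on classes commutes with the $p$th power maps. As in \cite{Mor26}, a $p$-element is \emph{picky} if it lies in a unique Sylow $p$-subgroup.

\begin{theoA}\label{thm:A}
Let $p$ be a prime, let $G$ be a finite $p$-solvable group, and suppose that there is an isomorphism of character tables from $G$ to $\wt G$. Let $P\in\Syl_p(G)$ and $\wt P\in\Syl_p(\wt G)$. Assume one of the following.
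\begin{enumerate}[\rm(a)]
\item $G$ has $p$-length at most $2$ and the isomorphism respects $p$th powers.
\item $P'\leq\oh{p',p}G$.
\item $G$ has a picky $p$-element.
\end{enumerate}
Then $P/P'\cong\wt P/\wt P'$. In particular, $d(P)=d(\wt P)$.
\end{theoA}

Theorem \ref{thm:A} does not settle the question for all finite groups, nor for all $p$-solvable groups, and we do not know whether the power map can be dropped in (a). It does cover every $p$-solvable group with metabelian Sylow $p$-subgroups, with the power map used only for $p\leq 3$ (Corollary \ref{cor:metabelian}). In (c) there is no restriction on the $p$-length. The proof gives explicit formulas and does not use the classification of finite simple groups.

The closest earlier work is that of Navarro and Rizo \cite{NR16}. They gave a form of the Brauer--Wielandt fixed point formula involving only cyclic subgroups, and applied it to recover $|\norm GP|$ from the character tables of certain $p$-solvable groups. We use their formula. To find $P/P'$, however, we need $|\norm TP|$ for inertia subgroups $T$ whose character tables are not given, and whose classes may fuse in $G$. Our second result supplies the missing information. It holds for all finite groups.

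\begin{theoA}\label{thm:B}
Let $V$ be a minimal normal subgroup of a finite group $G$, assume that $V$ is a $p$-group, and let $V\leq L\trianglelefteq G$. Suppose that $\lambda\in\Irr(V)$ extends to its inertia subgroup $T$. For $t\in T$, let $s_\lambda(tL)$ be the proportion of $p$-elements in the coset $t(T\cap L)$. Then, for every conjugacy class $C$ of $G/L$, the multiset
\[
\{s_\lambda(y)\mid y\in C\cap (TL/L)\}
\]
is determined by the character table of $G$.
\end{theoA}

Here $\lambda$ is specified in the table by the set of rows $\Irr(G|\lambda)$.

Section \ref{sec:aux} collects preliminary results and reduces Theorem \ref{thm:A} to a count of fixed points. We prove Theorem \ref{thm:B} in Section \ref{sec:B} and Theorem \ref{thm:A} in Section \ref{sec:A}. Section \ref{sec:related} contains the corollary on metabelian Sylow subgroups and two examples.

\section{Auxiliary results}\label{sec:aux}

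\subsection{Isomorphisms of character tables}

Our notation follows \cite{Isa76}. We write $\cf(X)$ for the space of complex class functions of $X$, and regard $\cf(X/Y)$ as a subspace of $\cf(X)$. An isomorphism of character tables extends linearly to a map $\cf(G)\to\cf(\wt G)$. It preserves the group order, class sizes, degrees, pointwise products, inner products and the Galois action on characters.

\begin{lem}\label{lem:tables}
Fix an isomorphism of character tables from $G$ to $\wt G$.
\begin{enumerate}[\rm(i)]
\item It induces a bijection $N\mapsto\wt N$ on normal subgroups that preserves orders and inclusions, and an isomorphism of character tables from $G/N$ to $\wt G/\wt N$. The latter respects $p$th powers if the original isomorphism does.
\item If the classes of $g$ and $\wt g$ correspond, then so do the classes of their $p'$-parts. In particular, $p$-elements correspond to $p$-elements.
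\item Let $V$ be an abelian minimal normal subgroup of $G$. Then $\wt V$ is abelian, and the sets $\Irr(G|\lambda)$, for $\lambda\in\Irr(V)$, correspond to the sets $\Irr(\wt G|\wt\lambda)$, for $\wt\lambda\in\Irr(\wt V)$. This matches the $G$-orbits on $\Irr(V)$ with the $\wt G$-orbits on $\Irr(\wt V)$ and preserves their lengths.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds because the normal subgroups are the intersections of kernels of irreducible characters.

The table determines the $p$-regular classes, and the class of $g_{p'}$ is the only one of them whose column is congruent to that of $g$ modulo a fixed prime ideal over $p$ \cite[Thms.~8.20, 8.21]{Isa76}. This gives (ii).

In (iii), $\wt V$ is a minimal normal subgroup of prime power order, so it is abelian. Two characters $\chi,\xi\in\Irr(G)$ lie over the same orbit if and only if $[\chi_V,\xi_V]\neq0$, which can be checked in the table. Finally, the Clifford correspondence gives
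\[
\sum_{\chi\in\Irr(G|\lambda)}\chi(1)^2=|G:V|\,|G:G_\lambda|,
\]
so orbit lengths are preserved.
\end{proof}

\subsection{Linear characters of Sylow subgroups}

For a $p$-group $P$ and $k\geq1$, let $a_k(P)$ be the number of linear characters of $P$ of order dividing $p^k$. These numbers determine $P/P'$ up to isomorphism, and $a_1(P)=p^{d(P)}$. Let $\sigma_k$ be the automorphism of $\mathbb Q^{\rm ab}$ that fixes the roots of unity of $p'$-order and raises those of $p$-power order to the power $1+p^k$.

Let $V$ be an elementary abelian normal $p$-subgroup of $G$. We call $\lambda\in\Irr(V)$ \emph{$k$-good} if $p\nmid|G:G_\lambda|$ and $\lambda$ extends to a linear character of $G_\lambda$ of order dividing $p^k$. For $P\in\Syl_p(G)$, let $f(\lambda)$ be the number of $P$-invariant $G$-conjugates of $\lambda$. Both notions depend only on the $G$-orbit of $\lambda$. The use of Galois automorphisms in the next lemma is standard; compare \cite[Lem.~2.5]{KMRS26}.

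\begin{lem}\label{lem:good}
With this notation, the following hold.
\begin{enumerate}[\rm(i)]
\item The character $\lambda$ is $k$-good if and only if $p\nmid|G:G_\lambda|$ and $\Irr(G|\lambda)$ contains a $\sigma_k$-fixed character of degree $|G:G_\lambda|$.
\item If $\Delta_k$ is a set of representatives of the $G$-orbits of $k$-good characters, then
\[
a_k(P)=a_k(P/V)\sum_{\lambda\in\Delta_k}f(\lambda).
\]
\item If $P\leq T=G_\lambda$, then $f(\lambda)=|\norm GP:\norm TP|$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $T=G_\lambda$. If $\mu$ extends $\lambda$ to $T$ and has order dividing $p^k$, then $\mu^G$ is irreducible, $\sigma_k$-fixed and of degree $|G:T|$. Conversely, let $\chi\in\Irr(G|\lambda)$ be $\sigma_k$-fixed of degree $|G:T|$. Its Clifford correspondent $\mu$ is linear, and it is $\sigma_k$-fixed because $\chi$ and $\lambda$ are. The $p$-part of $\mu$ then extends $\lambda$ and has order dividing $p^k$. This proves (i).

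For (ii), restrict to $V$ the linear characters of $P$ of order dividing $p^k$. This is a group homomorphism whose kernel has order $a_k(P/V)$. We claim that its image is the set of $P$-invariant $k$-good characters. These clearly lie in the image. Conversely, suppose that $\lambda=\nu_V$, where $\nu$ is a linear character of $P$ of order dividing $p^k$. Then $P\leq T$. Composing $\nu$ with the transfer $T\to P/P'$ gives a linear character of $T$ of order dividing $p^k$. Since $\lambda$ is $T$-invariant, its restriction to $V$ is $\lambda^{|T:P|}$. A suitable power of it therefore extends $\lambda$. This proves the claim, and (ii) follows.

For (iii), if $P$ fixes $\lambda^g$, then $P$ and $P^{g^{-1}}$ are conjugate in $T$, so $g\in T\norm GP$. Thus $\norm GP$ is transitive on the $P$-invariant conjugates of $\lambda$.
\end{proof}

\begin{cor}\label{cor:step}
Fix an isomorphism of character tables from $G$ to $\wt G$, and let $V$ be a minimal normal subgroup of $G$ of $p$-power order. If $f(\lambda)=f(\wt\lambda)$ for every $k$-good $\lambda\in\Irr(V)$, then
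\[
a_k(P)/a_k(P/V)=a_k(\wt P)/a_k(\wt P/\wt V).
\]
\end{cor}

\begin{proof}
By Lemmas \ref{lem:tables}(iii) and \ref{lem:good}(i), $\lambda$ is $k$-good if and only if $\wt\lambda$ is. Now apply Lemma \ref{lem:good}(ii) to both groups.
\end{proof}

\subsection{Coprime action}

\begin{lem}\label{lem:coset}
Let $K$ be a normal $p'$-subgroup of a finite group and let $x$ be a $p$-element. The $p$-elements of $xK$ are the $K$-conjugates of $x$. Their proportion in $xK$ is $1/|\cent Kx|$.
\end{lem}

\begin{proof}
Since $\langle x\rangle\in\Syl_p(K\langle x\rangle)$, each $p$-element of $xK$ has a $K$-conjugate in $\langle x\rangle\cap xK=\{x\}$.
\end{proof}

Next is the formula of Navarro and Rizo \cite{NR16}. We include a short proof.

\begin{thm}[Navarro--Rizo]\label{thm:BW}
If a finite $p$-group $Q$ acts on a finite $p'$-group $K$, then
\[
|\cent KQ|^{(p-1)|Q|}=\prod_{x\in Q}\frac{|\cent Kx|^p}{|\cent K{x^p}|}.
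\]
\end{thm}

\begin{proof}
We compare $q$-parts for each prime $q$. Let $S$ be a $Q$-invariant Sylow $q$-subgroup of $K$. For every $R\leq Q$, coprime action shows that $\cent SR\in\Syl_q(\cent KR)$ and that $|\cent SR|$ is multiplicative along $Q$-invariant normal series of $S$. Hence we may assume that $K$ is an $\mathbb F_qQ$-module, with Brauer character $\beta$.

The dimension of $\cent KR$ is the average of $\beta$ over $R$. Therefore $p\dim\cent Kx-\dim\cent K{x^p}$ is $p-1$ times the average of $\beta$ over the generators of $\langle x\rangle$, also when $x=1$. Summing over $x\in Q$ gives $(p-1)\sum_{x\in Q}\beta(x)=(p-1)|Q|\dim\cent KQ$.
\end{proof}

\section{Theorem \ref{thm:B}}\label{sec:B}

We do not try to identify the classes of $T$. Instead, we express multiplication by $s_\lambda$ as a product of two projections that are visible in the table of $G$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
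Let $\mathcal H$ be the span of $\Irr(G|\lambda)$, and choose any $\chi\in\Irr(G|\lambda)$ of degree $|G:T|$. Such a character exists because $\lambda$ extends to $T$. It has the form $\chi=\mu^G$, where $\mu$ is a linear character of $T$ extending $\lambda$. By Gallagher's theorem and the Clifford correspondence, the map
\[
\iota:\cf(T/V)\longrightarrow\mathcal H,\qquad \varphi\longmapsto(\mu\varphi)^G,
\]
sends $\Irr(T/V)$ bijectively onto $\Irr(G|\lambda)$. Thus $\iota$ is an isometry onto $\mathcal H$, with $\iota(1_T)=\chi$. Moreover,
\begin{equation}\label{eq:module}
\xi\,\iota(\varphi)=\iota(\xi_T\,\varphi)\qquad\text{for all }\xi\in\cf(G/V).
\end{equation}

Put $J=T\cap L$, and identify $T/J$ with $TL/L$. Let $\rho$ be the regular character of $G/L$. Let $\Gamma$ be the orthogonal projection of $\mathcal H$ onto the span of the irreducible constituents of $\rho\chi$. Since $\rho_T$ is a positive multiple of the regular character of $T/J$, equation \eqref{eq:module} shows that this span is $\iota(\cf(T/J))$. Consequently $\iota^{-1}\Gamma\iota$ is the operator that averages a class function over the cosets of $J$.

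Let $\delta$ be the characteristic function of the set of $p$-elements of $G$. It belongs to $\cf(G/V)$, because $V$ is a normal $p$-subgroup. Define
\[
\chi_0=\chi,\qquad \chi_{m+1}=\Gamma(\delta\chi_m)\quad(m\geq0).
\]
We claim that $\chi_m=\iota(s_\lambda^m)$, where $s_\lambda^0$ is the constant function $1$. This is true for $m=0$. If it holds for $m$, then $\delta\chi_m=\iota(\delta_Ts_\lambda^m)$ by \eqref{eq:module}. The function $s_\lambda^m$ is constant on the cosets of $J$, and averaging $\delta_T$ over these cosets gives $s_\lambda$. Hence $\chi_{m+1}=\iota(s_\lambda^{m+1})$, as claimed.

Now let $e_C\in\cf(G/L)$ be the characteristic function of $C$. Since $\iota$ is an isometry,
\[
[e_C\chi_m,\chi]=\frac1{|T:J|}\sum_{y\in C\cap(TL/L)}s_\lambda(y)^m .
\]
For the trivial class and $m=0$ this reads $[e_1\chi,\chi]=1/|T:J|$. Therefore
\begin{equation}\label{eq:moments}
\sum_{y\in C\cap(TL/L)}s_\lambda(y)^m=\frac{[e_C\chi_m,\chi]}{[e_1\chi,\chi]}\qquad\text{for all }m\geq0.
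\end{equation}

Finally, consider an isomorphism of character tables from $G$ to $\wt G$. By Lemma \ref{lem:tables}(iii), $\wt\chi$ lies over $\wt\lambda$ and has degree $|\wt G:\wt G_{\wt\lambda}|$. So $\wt\lambda$ extends to its inertia subgroup, and the construction above applies to $\wt\chi$ and $\wt L$. By Lemma \ref{lem:tables}, the isomorphism carries $\rho$, $\Gamma$, $\delta$ and $e_C$ to their counterparts for $\wt G$. It therefore preserves the right-hand side of \eqref{eq:moments}. A finite multiset of real numbers is determined by its power sums for $m\geq0$, and the result follows.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

Throughout this section we fix an isomorphism of character tables from $G$ to $\wt G$, and Sylow $p$-subgroups $P$ and $\wt P$.

\subsection{Groups of $p$-length at most two}

Suppose that $M\leq L$ are normal subgroups of $G$ such that
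\begin{equation}\label{eq:series}
\text{$M$ is a $p$-group, $L/M$ is a $p'$-group, and $Q=PL/L$ is normal in $G/L$.}
\end{equation}
By Lemma \ref{lem:tables}(i), the subgroups $\wt M\leq\wt L$ of $\wt G$ satisfy the same conditions. For $y\in Q$, let
\[
r(y)=|\{x\in Q\mid x^p=y\}|.
\]
Since $Q$ is normal, $r$ is constant on the classes of $G/L$ contained in $Q$. We say that $r$ is \emph{preserved} if it agrees, on corresponding classes, with the analogous function for $\wt G/\wt L$.

\begin{lem}\label{lem:normalizer}
Assume \eqref{eq:series}. Let $V\leq M$ be a minimal normal subgroup of $G$, and suppose that $\lambda\in\Irr(V)$ is $P$-invariant and extends to $T=G_\lambda$. Then
\[
|\norm TP|=|M|\,|TL:L|\,\Bigl(\prod_{y\in Q}s_\lambda(y)^{\,r(y)-p}\Bigr)^{\frac1{(p-1)|Q|}}.
\]
\end{lem}

\begin{proof}
We have $M\leq P\leq T$. Put $J=T\cap L$ and $K=J/M$. The group $Q\cong P/M$ acts on the $p'$-group $K$. Since $JP\trianglelefteq T$, the Frattini argument gives $T=J\norm TP$. Also $\norm JP/M=\cent KQ$, because $P\cap J=M$. Hence
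\[
|\norm TP|=|M|\,|TL:L|\,|\cent KQ|.
\]
An element of $T$ is a $p$-element if and only if its image in $T/M$ is one. So Lemma \ref{lem:coset} gives $s_\lambda(y)=1/|\cent Ky|$ for $y\in Q$. By Theorem \ref{thm:BW},
\[
|\cent KQ|^{(p-1)|Q|}=\prod_{y\in Q}|\cent Ky|^{\,p-r(y)}=\prod_{y\in Q}s_\lambda(y)^{\,r(y)-p}.\qedhere
\]
\end{proof}

\begin{pro}\label{pro:layer}
Assume \eqref{eq:series} and suppose that $r$ is preserved. Then
\[
a_k(P)/a_k(P/M)=a_k(\wt P)/a_k(\wt P/\wt M)\qquad\text{for all }k\geq1.
\]
\end{pro}

\begin{proof}
We use induction on $|M|$, the case $M=1$ being trivial. Let $V\leq M$ be a minimal normal subgroup of $G$. The hypotheses pass to $G/V$, so
\[
a_k(P/V)/a_k(P/M)=a_k(\wt P/\wt V)/a_k(\wt P/\wt M).
\]
By Corollary \ref{cor:step}, it remains to show that $f(\lambda)=f(\wt\lambda)$ for each $k$-good $\lambda\in\Irr(V)$.

Both $\lambda$ and $\wt\lambda$ are $k$-good. After conjugating them, we may assume that their inertia subgroups $T$ and $\wt T$ contain $P$ and $\wt P$. By Theorem \ref{thm:B}, the functions $s_\lambda$ and $s_{\wt\lambda}$ have the same multisets of values on corresponding classes of $G/L$ and $\wt G/\wt L$. Adding the sizes of these multisets gives $|TL:L|=|\wt T\wt L:\wt L|$. Furthermore, $Q$ lies in $TL/L$ and is a union of classes of $G/L$, on each of which $r$ is constant. Since $r$ is preserved, the product in Lemma \ref{lem:normalizer} is the same for both groups. Thus
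\[
|\norm TP|=|\norm{\wt T}{\wt P}|.
\]
The case $\lambda=1_V$ gives $|\norm GP|=|\norm{\wt G}{\wt P}|$. Now Lemma \ref{lem:good}(iii) yields $f(\lambda)=f(\wt\lambda)$.
\end{proof}

\begin{lem}\label{lem:roots}
Assume \eqref{eq:series}. If the isomorphism respects $p$th powers, or if $Q$ is abelian, then $r$ is preserved.
\end{lem}

\begin{proof}
Passing to $G/L$, we may assume that $L=1$, so that $Q$ is a normal Sylow $p$-subgroup of $G$. If $y$ lies in the class $C\subseteq Q$, then $|C|\,r(y)$ is the sum of the sizes of the classes that the $p$th power map sends to $C$. This settles the first case.

Suppose that $Q$ is abelian. A normal Sylow $p$-subgroup is abelian if and only if all irreducible character degrees of the group are prime to $p$. Hence $\wt Q$ is also abelian. Now $r$ takes the value $|Q:\Phi(Q)|$ on $\Phi(Q)$ and vanishes elsewhere. So it suffices to show that $\Phi(Q)$ corresponds to $\Phi(\wt Q)$.

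Let $N\trianglelefteq G$ with $N\leq Q$. We claim that $\Phi(Q)\leq N$ if and only if $\sigma_1$ fixes every character in $\Irr(G/N)$. If $Q/N$ has exponent dividing $p$, then $\sigma_1$ fixes all character values of $G/N$. Conversely, assume that $\sigma_1$ fixes $\Irr(G/N)$ pointwise, and let $\nu\in\Irr(Q/N)$. Then $\sigma_1$ stabilizes the $G$-orbit of $\nu$. This orbit has $p'$-length and $\sigma_1$ acts on it with $p$-power order, so some conjugate of $\nu$ is fixed. Since $\nu$ is linear, it follows that $\nu^p=1_Q$. Thus $Q/N$ is elementary abelian, proving the claim. The claim holds for $\wt G$ too, and it identifies $\Phi(Q)$ in the character table.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}{\rm(a)} and {\rm(b)}]
In case (b), the $p$-solvable group $G/\oh{p',p}G$ has abelian Sylow $p$-subgroups, so it has $p$-length at most $1$ by \cite[Lem.~1.2.3]{HH56}. Hence $G$ has $p$-length at most $2$ in both cases. Factoring out $\oh{p'}G$ and the corresponding subgroup of $\wt G$ does not change the Sylow $p$-subgroups, so we may assume that $\oh{p'}G=1$.

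Then $M=\oh pG$ and $L=\oh{p,p'}G$ satisfy \eqref{eq:series}, and in case (b) the group $Q\cong P/M$ is abelian. Lemma \ref{lem:roots} and Proposition \ref{pro:layer} give
\[
a_k(P)/a_k(Q)=a_k(\wt P)/a_k(\wt Q).
\]
Next apply Proposition \ref{pro:layer} to the group $G/L$, with $Q$ and $G/L$ in the roles of $M$ and $L$. The top quotient is now trivial, so the hypothesis on $r$ holds. We obtain $a_k(Q)=a_k(\wt Q)$. Therefore $a_k(P)=a_k(\wt P)$ for all $k$, and $P/P'\cong\wt P/\wt P'$.
\end{proof}

\subsection{Groups with a picky element}

\begin{lem}\label{lem:picky}
Let $G$ be $p$-solvable and let $x\in G$ be a picky $p$-element. Then $xN$ is picky in $G/N$ for every $N\trianglelefteq G$, and the class of $x$ corresponds to a class of picky $p$-elements of $\wt G$.
\end{lem}

\begin{proof}
Every Sylow $p$-subgroup of $G/N$ containing $xN$ is the image of a Sylow $p$-subgroup of $G$ containing $x$. This gives the first assertion.

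For the second, we show by induction on $|G|$ that the table decides whether an arbitrary $p$-element $x$ is picky. Let $N$ be a minimal normal subgroup. By induction and the first assertion, we may assume that $xN$ is picky. If $N$ is a $p$-group, then $x$ is picky.

Suppose that $N$ is a $p'$-group, and choose $P$ to contain $x$. Every Sylow $p$-subgroup containing $x$ lies in $PN$, so it equals $P^c$ for some $c\in N$. Since $P\cap xN=\{x\}$, we have $x\in P^c$ if and only if $c\in\cent Nx$. Also, $P^c=P$ if and only if $c\in\cent NP$. Hence $x$ is picky if and only if $\cent Nx=\cent NP$.

We claim that this equality holds if and only if every $y\in\cent Nx$ has $G$-class size prime to $p$. One direction is clear. For the other, if $y\in\cent Nx$ has $p'$-class size, then $\cent Gy$ contains a Sylow $p$-subgroup of $G$ that contains $x$. So $y\in\cent NP^c$ for some $c\in\cent Nx$. A finite group is not the union of the conjugates of a proper subgroup, and the claim follows.

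By Lemma \ref{lem:coset}, the classes meeting $\cent Nx$ are exactly the classes of the $p'$-parts of those $g\in G$ for which $gN$ is conjugate to $xN$. By Lemma \ref{lem:tables}, these classes and their sizes are determined by the table.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}{\rm(c)}]
We use induction on $|G|$. By Lemma \ref{lem:picky}, there are picky elements $x\in P$ and $\wt x\in\wt P$ in corresponding classes. Let $V$ be a minimal normal subgroup of $G$. The inductive hypothesis applies to $G/V$, so we may assume that $V$ is a $p$-group. By Corollary \ref{cor:step}, it suffices to show that $f(\lambda)=f(\wt\lambda)$ for each $k$-good $\lambda\in\Irr(V)$.

Put $T=G_\lambda$. If $x$ fixes $\lambda^g$, then $x$ lies in a Sylow $p$-subgroup of $T^g$. This is a Sylow $p$-subgroup of $G$, and hence it is $P$. Therefore $f(\lambda)=(1_T)^G(x)$.

Choose $\chi\in\Irr(G|\lambda)$ of degree $|G:T|$. A module affording $\chi$ is a direct sum of lines on which $V$ acts by the distinct conjugates of $\lambda$. The projections onto these lines form a basis of its algebra of $V$-endomorphisms, and $G$ permutes them as it permutes the cosets of $T$. Thus
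\[
f(\lambda)=(1_T)^G(x)=\sum_{\xi\in\Irr(G/V)}[\chi\overline\chi,\xi]\,\xi(x).
\]
The same formula holds for $\wt\lambda$, $\wt\chi$ and $\wt x$, which completes the proof.
\end{proof}

\section{Related results}\label{sec:related}

\begin{cor}\label{cor:metabelian}
Let $G$ be a finite $p$-solvable group with a metabelian Sylow $p$-subgroup $P$. Then $P/P'$ is determined by the character table and the $p$th power map of $G$. If $p\geq5$, it is determined by the character table alone.
\end{cor}

\begin{proof}
The $p$-length of a $p$-solvable group is at most the derived length of $P$. This is \cite[Thm.~A]{HH56} for odd $p$, and follows from \cite{Bry81} and the odd order theorem for $p=2$. So Theorem \ref{thm:A}(a) applies. If $p\geq5$, every abelian normal subgroup of $P$ lies in $\oh{p',p}G$ \cite[Thm.~6.5.2]{Gor80}. In particular $P'\leq\oh{p',p}G$, and Theorem \ref{thm:A}(b) applies.
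\end{proof}

Our first example shows that the Galois action on the principal block does not determine $d(P)$, even within the scope of Theorem \ref{thm:A}.

\begin{exa}\label{exa:galois}
Let $p=3$ and let $F=C_3^2\rtimes Q_8$ be the Frobenius group of order $72$, which has six irreducible characters, all rational. Put $G_1=\mathsf S_3\times\mathsf S_3\times\mathsf S_3$ and $G_2=F\wr C_2$. Each has a self-centralizing abelian normal Sylow $3$-subgroup. So each has a single $3$-block, and all its characters have height zero. Both groups are rational, and they have $3^3=27$ and $\binom62+2\cdot6=27$ irreducible characters, respectively. However, their Sylow $3$-subgroups need $3$ and $4$ generators.
\end{exa}

The second example shows why our proof of Theorem \ref{thm:A}(a) needs the power map.

\begin{exa}
Let $Q_8$ and $D_8$ act faithfully on $\mathbb F_3^2$. Add a one-dimensional summand, on which $Q_8$ acts trivially and $D_8$ acts by the determinant. In both actions on $\mathbb F_3^3$, every nontrivial element fixes exactly three vectors. Yet $Q_8$ fixes three vectors and $D_8$ fixes only one. Thus the character table of $Q$ and the numbers $|\cent Kx|$ do not determine $|\cent KQ|$. This is not a counterexample to the general question, since the two semidirect products have centers of different orders, and hence different character tables.
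\end{exa}

\end{document}
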